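\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\CC}{{\mathcal C}}

\begin{document}

\title{Cluster moduli spaces of finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
An exchange matrix $B$ determines a cluster Poisson variety, whose positive points are foliated by symplectic leaves. We call the quotient of a leaf by the pure cluster modular group a {\it cluster moduli space}.

For a punctured surface these are the moduli spaces of hyperbolic structures, and their volumes are finite. For a surface with boundary cusps the volumes diverge, which led Goncharov and Sun to exponential volumes. We decide between convergence and divergence for every connected skew-symmetrizable matrix $B$.

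\vskip 2mm
1. We prove that the cluster moduli space with trivial Casimirs, the analog of ${\cal M}_{g,n}$, has finite volume if and only if $B$ comes from a closed punctured surface or orbifold, or has type $X_7$ or $G_2^{(*,*)}$.

\vskip 2mm
2. For every other $B$ we construct an open cone which all but finitely many pure cluster transformations move off itself. So the cluster analog of Masur's ergodicity theorem fails for all these matrices.

\vskip 2mm
3. In infinite mutation type the proof needs no description of the cluster modular group. It combines a collar inequality for cluster variables with a reciprocity law for $F$-polynomials.
\end{abstract}

\section{Introduction}

\subsection{Volumes of cluster moduli spaces}

\subsubsection{Cluster Poisson varieties \cite{FG09, FZ07}}

An {\it exchange matrix} is an integer $n\times n$ matrix $B=(b_{ij})$ such that $DB$ is skew-symmetric for some $D={\rm diag}(d_1,\dots,d_n)$ with $d_i>0$. Its {\it diagram} has an arrow $i\to j$ of weight $|b_{ij}b_{ji}|$ whenever $b_{ij}>0$. Throughout, $n\geq2$ and the diagram is connected. Inequalities between vectors are understood coordinatewise, and $[b]_+=\max(b,0)$.

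Let $s$ be a seed with the matrix $B$. The other seeds $t$ are obtained from it by mutations and by relabelings which preserve $D$. A seed $t$ carries a matrix $B_t$, cluster variables $A_i=\exp a^t_i$, and cluster Poisson coordinates $X_i=\exp x^t_i$. The mutation at $k$ acts by
\[
A_kA_k'=\prod_iA_i^{[b_{ik}]_+}+\prod_iA_i^{[-b_{ik}]_+},\qquad
X_k'=X_k^{-1},\qquad X_j'=X_jX_k^{[b_{kj}]_+}(1+X_k)^{-b_{kj}}\quad(j\neq k).
\]
It changes the sign of the $k$-th row and column of the matrix, and adds $[b_{ik}]_+b_{kj}+b_{ik}[-b_{kj}]_+$ to the other entries $b_{ij}$. The map $a\mapsto x=B^Ta$ commutes with mutations. The matrix $B$ is {\it mutation-finite} if there are finitely many matrices $B_t$.

We use $x=x^s$ to identify the positive part of the cluster Poisson variety with $\R^n$. The Poisson bracket is $\{x_i,x_j\}=d_ib_{ij}$. Its symplectic leaves are the affine subspaces
\[
\LL_c=\{x\in\R^n \mid x\equiv c \bmod \im B^T\},\qquad c\in\R^n/\im B^T .
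\]
The parameter $c$ records the values of the Casimirs. The Liouville measure on $\LL_c$ is a Lebesgue measure, and it is independent of the seed.

A {\it grading} is a vector $\tau\in\ker B^T$. If we put $\deg A_i=\tau_i$, then all cluster variables become homogeneous. A grading is {\it nonnegative} if every cluster variable, in every seed, has degree $\geq0$. The leaf $\LL_0$ is the quotient of the space of vectors $a$ by the gradings.

\subsubsection{The moduli spaces}

A seed $t$ with $B_t=B$ defines a Poisson map $\gamma_t:x\mapsto x^t$. These maps form the {\it cluster modular group} $\Gamma$. The {\it pure cluster modular group} $\Gamma_0\subset\Gamma$ consists of the elements which preserve every leaf.

\begin{definition}\label{def:vol}
The cluster moduli space is ${\cal M}_B(c)=\LL_c/\Gamma_0$. Its volume $\Vol_B(c)\in[0,\infty]$ is the infimum of the Liouville measures of measurable sets whose $\Gamma_0$-translates cover $\LL_c$ up to measure zero.
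\end{definition}

For a proper action this is the usual volume of the quotient. The action is not always proper, see Section \ref{sec:rec}.

\paragraph{Examples.}
\begin{enumerate}
\item Let $B$ come from a triangulation of a closed surface with punctures. Then $\LL_c$ is the Teichm\"uller space with boundary lengths given by $c$. Up to a constant factor, $\Vol_B(c)$ is Mirzakhani's volume polynomial \cite{Mir07}.
\item Let $B$ come from a surface with marked points on the boundary. Then the volumes are infinite. Goncharov and Sun \cite{GS24} obtain finite integrals by adding horocycles and multiplying the cluster volume form by $e^{-W}$, where $W$ is a potential. In \cite{GS26} they show that Mellin transforms of these {\it exponential volumes} give weighted volumes, among them Chekhov's \cite{Ch24}.
\end{enumerate}

The volume form and the modular group in these examples make sense for any cluster variety. This raises the question of how far Mirzakhani's theory extends: {\it which cluster varieties have finite volume without a potential?}

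\subsection{The classification}

\begin{definition}\label{def:closed}
The matrix $B$ is of {\em closed type} if it is mutation equivalent to one of the following:
\begin{enumerate}
\item the matrix of a triangulation of a closed oriented surface with at least one puncture and any number of orbifold points, in the sense of \cite{FoST08, FST12c};
\item the matrix of the quiver $X_7$;
\item one of the two matrices of type $G_2^{(*,*)}$, written out in (\ref{eq:G2}).
\end{enumerate}
\end{definition}

Our main result is the following theorem.

\begin{theorem}\label{thm:main}
The volume $\Vol_B(0)$ is finite if and only if $B$ is of closed type.
\end{theorem}

The ``if'' part follows from known results, apart from a short calculation for $G_2^{(*,*)}$. The new part is the converse, which we prove in a stronger form. Call a set $\Omega$ {\it wandering} for a group $H$ if $\gamma\Omega\cap\Omega\neq\emptyset$ for only finitely many $\gamma\in H$.

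\begin{theorem}\label{thm:leaves}
Suppose that $B$ is not of closed type.
\begin{enumerate}
\item[i)] In the coordinates of a suitable seed, $\LL_0$ contains a nonempty open cone which is wandering for $\Gamma_0$.
\item[ii)] We have $\Vol_B(c)=\infty$ for $c=0$, and for all $c$ in a nonempty open cone and in its opposite.
\item[iii)] We have $\Vol_B(c)=\infty$ for all $c$ in each of the following cases:

(a) $\dim\ker B\leq1$; \quad (b) $B$ is mutation-finite; \quad (c) there is no nonzero nonnegative grading.

In cases (b) and (c) this remains true if $\Gamma_0$ is replaced by the whole stabilizer of $\LL_c$ in $\Gamma$.
\end{enumerate}
\end{theorem}

Condition (c) holds whenever $B$ has a reddening sequence, since such a sequence changes the signs of all degrees. By ii), the function $\Vol_B$ can be finite almost everywhere only in closed type.

Theorem \ref{thm:leaves} leaves one case open. If $B$ is mutation-infinite, has corank at least two, and has a nonzero nonnegative grading, we do not determine $\Vol_B(c)$ for the values of $c$ not covered by ii).

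\subsection{The action at infinity}

An element $\gamma\in\Gamma$ has a tropical limit $\gamma^{\rm tr}(x)=\lim_{\lambda\to+\infty}\lambda^{-1}\gamma(\lambda x)$. It is a piecewise linear, measure preserving bijection of $\im B^T$. Fix a norm on $\im B^T$, and put $\|\gamma\|=\max_{|x|\leq1}|\gamma^{\rm tr}(x)|$ and $r={\rm rank}\,B$.

For a punctured surface we get the action on measured laminations. It is ergodic by Masur's theorem \cite{Ma85}, and by \cite{Mir16} the number of mapping classes of size at most $L$ has order $L^r$.

\begin{corollary}\label{cor:trop}
If $B$ is not of closed type, the tropical action of $\Gamma_0$ on $\im B^T$ has a nonempty wandering open cone. In particular it is not ergodic. Moreover
\[
\sum_{\gamma\in\Gamma_0}\|\gamma\|^{-r}<\infty,\qquad\mbox{and hence}\qquad \#\{\gamma\in\Gamma_0\mid\|\gamma\|\leq L\}=o(L^r).
\]
\end{corollary}

\subsection{Earlier work and the method}

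The closest earlier result is due to Choi and Jung \cite{CJ23}. They proved that Hitchin components of higher rank have infinite volume modulo the mapping class group. Their proof uses Goldman flows along curves on the surface. Domains of discontinuity in the boundaries of such components were found by Burger, Iozzi, Parreau and Pozzetti \cite{BIPP21}. Both works rely on an underlying surface, which a general cluster variety does not have.

Here is the idea of our proof for the leaf $\LL_0$. If $B$ is mutation-infinite, some seed has a large entry in every column. Give all variables of this seed large values, with comparable logarithms. The collar inequality of Section \ref{sec:collar} says that every other cluster variable is then much larger. So the point determines the seed. We are free to rescale the variables by gradings, but a pure transformation preserves degrees, so rescaling cannot reverse the comparison. On the other leaves the reciprocity law of Section \ref{sec:recip} replaces this last step.

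In finite mutation type we use the classification of Felikson, Shapiro and Tumarkin \cite{FST12a, FST12b, FST12c}. We show in Section \ref{sec:finite} that outside closed type every leaf meets the positive orthant of some seed.

\paragraph{\it Conclusion.} The divergence met in \cite{GS24, GS26} is the general rule. Outside the list in Definition \ref{def:closed}, a theory of volumes for a cluster variety requires a weight such as $e^{-W}$.

\section{Volumes of cluster moduli spaces: examples}\label{sec:ex}

Sections \ref{sec:orb}--\ref{sec:G2} prove the ``if'' part of Theorem \ref{thm:main}. Note that finiteness of the volume survives passing to a subgroup of finite index.

\subsection{Surfaces and orbifolds}\label{sec:orb}

We use the geometric realization of \cite{FoST08, FT18, FST12c} in the following form. Let ${\cal O}$ be a compact connected oriented surface with a nonempty finite set of marked points, including at least one on each boundary component, and finitely many orbifold points of weight $2$ or $1/2$. Interior marked points are punctures. Punctures and orbifold points are called {\it special}.

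Let $M$ be the set of boundary marked points if $\partial{\cal O}\neq\emptyset$, and a single puncture otherwise. Enclose each special point outside $M$ in a monogon with its vertex in $M$. Triangulate the rest of ${\cal O}$ with vertices in $M$. We call the result a {\it standard triangulation}. It defines a seed, and each edge $e$ has a lambda length $\lambda_e$, which is a monomial in this seed:
\begin{itemize}
\item For a boundary segment, $\lambda_e=1$.
\item For an interior edge which does not bound one of the monogons, $\lambda_e$ is a cluster variable. Its exchange relation is the Ptolemy relation.
\item A monogon carries two cluster variables if it contains a puncture, and $\lambda_e$ is their product. It carries one if it contains an orbifold point, and $\lambda_e$ is this variable or its square. The exchange polynomial of each of these variables is $\lambda_f+\lambda_g$ or $\lambda_f^2+\lambda_g^2$, where $f,g$ are the other sides of the triangle adjacent to $e$.
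\end{itemize}

\begin{lemma}\label{lem:corners}
For every grading there are numbers $\theta_p$, $p\in M$, such that $\deg\lambda_e=\theta_p+\theta_q$ for each edge $e$ of a standard triangulation with endpoints $p,q$.
\end{lemma}

\begin{proof}
In a triangle with sides $e,f,g$, assign $\frac12\deg(\lambda_e\lambda_f/\lambda_g)$ to the corner between $e$ and $f$. The degree of a side is the sum of the numbers at its two corners. Two consecutive corners at a vertex are separated by an edge or by a monogon. In both cases the homogeneity of the exchange polynomial says that their numbers agree.
\end{proof}

\begin{proposition}\label{prop:orb}
If $\partial{\cal O}=\emptyset$, then $\Vol_B(0)<\infty$.
\end{proposition}

\begin{proof}
The vectors $a$ parametrise the decorated Teichm\"uller space of ${\cal O}$ \cite{FT18, FST12c}. Here an orbifold point becomes, according to its weight, a cone point of angle $\pi$ or a cusp with a fixed horocycle.

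Let $k$ be the number of punctures. Changing the horocycles at the punctures gives $k$ independent gradings. By Lemma \ref{lem:corners}, a grading is determined by $\theta_p$ and one more number for each of the $k-1$ enclosed punctures. So there are no other gradings, and $\LL_0$ is the Teichm\"uller space. The pure mapping class group acts through $\Gamma_0$.

By Penner's formula \cite{Pe92}, the Weil--Petersson form has constant coefficients in the coordinates $a$. If there are cone points, we apply the formula on a finite cover without them. So the Liouville measure is a constant multiple of the Weil--Petersson measure. The latter has finite total mass on the moduli space, see \cite{Wo85, Mir07}, and \cite{TWZ06, DN09} for cone points.
\end{proof}

\subsection{The quiver $X_7$}\label{sec:X7}

The quiver $X_7$ consists of three triangles $w\to u_i\Rightarrow v_i\to w$ sharing the vertex $w$. Its matrix has corank one, so $\dim\LL_0=6$ and $[\Gamma:\Gamma_0]\leq2$.

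Chekhov and Shapiro \cite[Theorem 7.1]{CS23}, see also \cite{A24}, construct a Poisson map from $\LL_0$ onto the Teichm\"uller space of a closed surface of genus two. The traces of closed geodesics are algebraic functions of the $X_i$, and the generating Dehn twists lift to cluster transformations.

A Poisson map between symplectic manifolds of the same dimension is a local diffeomorphism preserving the Liouville measure. Since this map is semialgebraic, its fibers have bounded cardinality. So the preimage of a fundamental domain of the mapping class group has finite measure. It meets every $\Gamma$-orbit. Hence $\Vol_B(0)<\infty$.

\subsection{Type $G_2^{(*,*)}$}\label{sec:G2}

The two matrices are
\begin{equation}\label{eq:G2}
B=\begin{pmatrix}0&2&-1&-\beta\\-2&0&1&\beta\\1&-1&0&0\\\alpha&-\alpha&0&0\end{pmatrix},\qquad(\alpha,\beta)=(3,1)\ \mbox{ or }\ (1,3).
\end{equation}

\begin{proposition}\label{prop:G2}
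For these matrices $\Vol_B(0)<\infty$.
\end{proposition}

\begin{proof}
We use a Markov type descent, compare \cite{GM23}. Denote the variables by $u,v,w_1,w_2$, and put $Z=w_1w_2^\alpha$. Each of $\mu_1$, $\mu_2$ and $\mu_3\mu_4$ changes $B$ to $-B$. They act by the involutions
\[
u'=\frac{v^2+Z}{u},\qquad v'=\frac{u^2+Z}{v},\qquad Z'=\frac PZ,\qquad P=(u+v)(u^\beta+v^\beta)^\alpha.
\]
The leaf $\LL_0$ is the space of positive triples $(u,v,Z)$ modulo $(u,v,Z)\sim(\lambda u,\lambda v,\lambda^2Z)$. The first two involutions preserve the degrees, and the third acts on them by an involution. So a subgroup of index at most $4$ in the group they generate acts through $\Gamma_0$.

Write $P=u^2v^2q(u/v+v/u)$. Then $q(\xi)$ is $(\xi+2)^2$ or $(\xi+2)(\xi-1)$. Let $k\in\{4,1\}$ be its linear coefficient, and put
\[
I=\frac1Z\,q\Bigl(\frac{u^2+v^2+Z}{uv}\Bigr)=\frac{Z+Z'+2u^2+2v^2+kuv}{u^2v^2}.
\]
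The first expression is invariant under the first two involutions, and the second under the third. Also $I\geq\max(2/u^2,\,2/v^2,\,q(2)/Z)$. So $u,v,Z$ are bounded away from zero on each orbit of triples.

Apply the involutions for as long as one of them decreases its coordinate. If this never stops, the triples converge to a positive triple fixed by two different involutions. The equations $u^2=v^2+Z$ and $v^2=u^2+Z$ are incompatible. Each of them is also incompatible with $Z^2=P$, since
\[
(u^2-v^2)^2<P\leq(u+v)^4.
\]
So the process stops, and every orbit meets the set $|u^2-v^2|\leq Z\leq(u+v)^2$. By symmetry it suffices to consider the half where $u=1$ and $v\leq1$. Its measure with respect to $d\log v\,d\log Z$ is
\[
\int_0^1\log\frac{1+v}{1-v}\,\frac{dv}v=\frac{\pi^2}4.\qedhere
\]
\end{proof}

\subsection{Two recurrences}\label{sec:rec}

These examples explain the form of Definition \ref{def:vol}, and are not used later. Consider the skew-symmetric $4\times4$ matrix with
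\[
b_{12}=b_{14}=b_{34}=-p,\qquad b_{13}=b_{24}=q,\qquad b_{23}=-p(1+q).
\]
The shift in the recurrence $A_kA_{k+4}=(A_{k+1}A_{k+3})^p+A_{k+2}^q$ is an element of $\Gamma$ \cite{FM11}. In both cases below it has infinite order, and $B$ is mutation-infinite.

\begin{enumerate}
\item Let $(p,q)=(2,4)$. Then $B$ is nondegenerate, so $\Gamma_0=\Gamma$. The shift fixes the point $A_k=2^{-1/2}$. So the action is not proper.
\item Let $(p,q)=(1,2)$. This is the Somos-4 recurrence, and the shift is not pure. In the coordinates $U=A_1A_3/A_2^2$, $V=A_2A_4/A_3^2$ on $\LL_0$ it preserves the proper function $UV+U^{-1}+V^{-1}+(UV)^{-1}$. By Poincar\'e recurrence it has no wandering set of positive measure. So $\Gamma_0$ cannot be replaced by $\Gamma$ in Theorem \ref{thm:leaves} i).
\end{enumerate}

\section{A reciprocity law for $F$-polynomials}\label{sec:recip}

\subsection{Separation formulas}

A pair of seeds $s,t$ has a $C$-matrix $C$, a $G$-matrix $G$, and $F$-polynomials $F_1,\dots,F_n$, with $s$ as the initial seed \cite{FZ07}. The columns of $G$ are the $g$-vectors. Put $\varphi_j(x)=\log F_j(e^{x_1},\dots,e^{x_n})$.

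The {\it opposite pattern} has the matrices $-B_t$, the same cluster variables, and the coordinates $-x^t$. We denote its data by $C_-,G_-,\varphi_-$. We write $G',\varphi',G'_-,\varphi'_-$ for the data with the roles of $s$ and $t$ exchanged. We use the following known facts.

\begin{enumerate}
\item[(F1)] \cite{FZ07, GHKK18} Each $F_j$ has nonnegative integer coefficients and constant term $1$. So $\varphi_j$ is nonnegative and nondecreasing. Moreover
\[
x^t=C^Tx+B_t^T\varphi(x),\qquad a^t=G^Ta+\varphi(B^Ta),\qquad GB_t=BC.
\]
\item[(F2)] \cite{NZ12, GHKK18} We have $G^TDC=D$ and $G'_-=G^{-1}$.
\item[(F3)] \cite{GHKK18} A cluster variable and its $F$-polynomial are determined by its $g$-vector. If the variable is not in $s$, its $g$-vector has a negative entry.
\item[(F4)] \cite{FZ03, GHKK18} With any frozen variables added, each cluster variable is a Laurent polynomial in each seed. Its coefficients are polynomials in the frozen variables with nonnegative integer coefficients.
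\end{enumerate}

By (F1), the columns of both $G$ and $G_-$ occur as exponents in the Laurent expansions of the corresponding cluster variables. By (F1) and (F2), the element $\gamma_t$ is determined by $G$. It is pure if and only if $C$ fixes $\ker B$ pointwise. Since $\ker B^T=D\ker B$, this means that
\begin{equation}\label{eq:pure}
G^T\tau=\tau\qquad\mbox{for all gradings }\tau.
\end{equation}

Put $\langle u,v\rangle=u^TD^{-1}v$. The matrix $B_tD^{-1}$ is skew-symmetric. Together with (F2) this gives
\begin{equation}\label{eq:pair}
\langle B_t^Tu,u\rangle=0,\qquad\langle C^Tu,v\rangle=\langle u,G^{-T}v\rangle.
\end{equation}

\begin{lemma}\label{lem:inv}
For all $x\in\R^n$ we have $\varphi'_-(-x^t)=-G^{-T}\varphi(x)$.
\end{lemma}

\begin{proof}
First let $x=B^Ta$. Go from $s$ to $t$ in the given pattern, and return in the opposite one. By (F1) and (F2),
\[
a=G^{-T}\bigl(G^Ta+\varphi(x)\bigr)+\varphi'_-(-x^t).
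\]
This proves the lemma when $B$ is nondegenerate.

In general, apply this to the nondegenerate exchange matrix $\left(\begin{smallmatrix}B&-{\rm Id}\\{\rm Id}&0\end{smallmatrix}\right)$, mutating only at the first $n$ indices. The last $n$ of its $F$-polynomials are equal to $1$. The first $n$ of its $F$-polynomials and coordinates $x^t_j$, and the upper left block of its $G$-matrix, satisfy the same recursions as those of $B$. So the first $n$ components of the identity $\varphi+G^T\varphi'_-=0$ give the claim.
\end{proof}

\subsection{Reciprocity}

Given $a,y\in\R^n$, put $x=y+B^Ta$ and
\begin{equation}\label{eq:h}
h^+=G^Ta+\varphi(x),\qquad h^-=G_-^Ta+\varphi_-(-x),\qquad h=\tfrac12(h^++h^-).
\end{equation}
For $y=0$ all three vectors are equal to $a^t$.

\begin{proposition}\label{prop:recip}
Suppose that $B_t=B$ and $\gamma_t(y+B^Ta)=y+B^Ta'$. Define $h$ by (\ref{eq:h}). Define $h'$ in the same way from $(a',y)$, with the roles of $s$ and $t$ exchanged. Then
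\begin{equation}\label{eq:recip}
\langle y,h+h'\rangle=\langle y,a+a'\rangle.
\end{equation}
If $y=0$ and $\gamma_t$ is pure, then $h+h'=a+a'$.
\end{proposition}

\begin{proof}
By (F1) we have $x^t=C^Ty+B^Th^+$. Put $u=a'-h^+$. Then
\[
B^Tu=C^Ty-y.
\]
By (F2) and Lemma \ref{lem:inv}, $h'^-=G^{-T}(a'-\varphi(x))$. Therefore
\[
h'^--a=G^{-T}u.
\]
Now (\ref{eq:pair}) gives
\[
\langle y,h'^--a\rangle=\langle C^Ty,u\rangle=\langle y,u\rangle+\langle B^Tu,u\rangle=\langle y,a'-h^+\rangle.
\]
So $\langle y,h^++h'^-\rangle=\langle y,a+a'\rangle$. Exchanging $s$ and $t$ gives the same identity for $h^-+h'^+$. The average of the two is (\ref{eq:recip}).

If $y=0$, then $u$ is a grading. If moreover $\gamma_t$ is pure, then $G^{-T}u=u$ by (\ref{eq:pure}). This says that $h'-a=a'-h$.
\end{proof}

\subsection{Wandering sets}

\begin{lemma}\label{lem:wander}
If $\LL_c$ contains a wandering set $\Omega$ of infinite measure for a subgroup $H\subset\Gamma$ preserving $\LL_c$, then $\LL_c/H$ has infinite volume.
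\end{lemma}

\begin{proof}
Let $N$ be the number of $\gamma\in H$ with $\gamma\Omega\cap\Omega\neq\emptyset$. For any point $x$ there are at most $N$ elements $\gamma$ with $\gamma x\in\Omega$. If the translates of $E$ cover $\LL_c$ up to measure zero, then
\[
{\rm vol}(\Omega)\leq\sum_\gamma{\rm vol}(\gamma^{-1}\Omega\cap E)\leq N\,{\rm vol}(E).\qedhere
\]
\end{proof}

\section{A collar inequality for cluster variables}\label{sec:collar}

\subsection{Heavy seeds}

\begin{definition}
A seed is {\em heavy} if every column of its matrix has an entry of absolute value at least $10n$.
\end{definition}

The next lemma is close to Warkentin's theorem that a connected mutation-infinite quiver can be mutated to a fork \cite{Wa14}.

\begin{lemma}\label{lem:heavy}
If $B$ is mutation-infinite, there is a heavy seed.
\end{lemma}

\begin{proof}
Call an edge $kl$ large if $|b_{kl}|,|b_{lk}|\geq10n$. The entries of the matrices $B_t$ are unbounded, while the ratios $|b_{kl}/b_{lk}|=d_l/d_k$ are fixed. So some seed has a large edge. Choose a seed in which the number of vertices lying on large edges is maximal. Suppose that some vertex lies on none. By connectedness, some such vertex is adjacent to an endpoint of a large edge $kl$. We may assume that $b_{kl}>0$.

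Mutate alternately at $k_0=k$, $k_1=l$, $k_2=k$, and so on. The edge $kl$ stays large. If $i\neq k,l$ is adjacent to neither $k$ nor $l$, its row and column do not change. Let $i\neq k,l$ be adjacent to one of them. Let $z_j$ be the entry $b_{ik_j}$ just before the mutation at $k_j$, and let $z_{-1}$ be minus the initial $b_{il}$. Then $(z_{-1},z_0)\neq(0,0)$, and
\[
z_{j+1}=-z_{j-1}+\beta_j[z_j]_+,\qquad\beta_j\in\{|b_{kl}|,|b_{lk}|\}.
\]

If $z_j>0$ and $z_j\geq z_{j-1}$ for some $j$, then $z_{j+1}\geq2z_j$, and by induction the sequence tends to infinity. Otherwise each positive term is smaller than its predecessor, so all terms are eventually nonpositive. Then $z_{j+1}=-z_{j-1}$ forces them to vanish eventually. Running the recursion backwards gives $z_{-1}=z_0=0$, which is false.

So after sufficiently many steps every such $i$ lies on a large edge. This contradicts maximality.
\end{proof}

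\subsection{The inequality}

Consider the open cone
\[
\CC=\{a\in\R_{>0}^n\mid\max_ia_i<2\min_ia_i\}.
\]
Let $z=\sum_mc_mA^m$ be the Laurent expansion in $s$ of a cluster variable which is not in $s$. The vectors $m$ with $c_m\neq0$ are its {\it exponents}. Let $-\delta$ be the smallest coordinate of any exponent. By (F3), $\delta\geq1$.

\begin{proposition}\label{prop:collar}
Let $s$ be heavy, $a\in\CC$, and $R=\min_ia_i$. Then every exponent $m$ of $z$ satisfies $m\cdot a\geq-2n\delta R$, and
\begin{equation}\label{eq:collar}
\log z(e^{a_1},\dots,e^{a_n})\geq8n\delta R.
\end{equation}
\end{proposition}

\begin{proof}
The first claim holds since $m_i\geq-\delta$ and $0<a_i<2R$.

For the second we use a standard divisibility argument, see \cite[Section 4]{BFZ05}. Choose $i$ such that $A_i^{-\delta}$ occurs in $z$. Write $z=\sum_kz_kA_i^k$, where the $z_k$ do not involve $A_i$. Let $A_iA_i'=P$ be the exchange relation. Then $z=\sum_kz_kP^k(A_i')^{-k}$ is a Laurent polynomial in the mutated seed. Therefore
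\begin{equation}\label{eq:div}
z_{-\delta}=P^\delta Q\qquad\mbox{for a nonzero Laurent polynomial }Q.
\end{equation}
No variable divides the polynomial $P$. So all exponents of $A_i^{-\delta}Q$ have coordinates $\geq-\delta$.

For a nonzero Laurent polynomial $f$, let $\nu(f)$ be the maximum of $m\cdot a$ over its exponents. It is additive under multiplication. We have $\nu(A_i^{-\delta}Q)\geq-2n\delta R$. Since $s$ is heavy, $\nu(P)\geq10nR$. Hence
\[
\nu(z)\geq\delta\,\nu(P)+\nu(A_i^{-\delta}Q)\geq8n\delta R.
\]
The nonzero coefficients of $z$ are positive integers, so $\log z(e^a)\geq\nu(z)$.
\end{proof}

The divisibility (\ref{eq:div}) holds in any seed, heavy or not. In particular, a cluster variable outside $s$ is never a Laurent monomial in $s$.

\section{Volumes in infinite mutation type are infinite}\label{sec:wild}

In this section the initial seed $s$ is heavy.

\subsection{The leaf $\LL_0$ and a cone of leaves}

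\begin{theorem}\label{thm:wild}
Let $y=0$, or $D^{-1}y\in\CC$, or $-D^{-1}y\in\CC$. Then the set $y+B^T\CC$ is wandering for $\Gamma_0$.
\end{theorem}

\begin{proof}
Suppose that $\gamma_t\in\Gamma_0$ and $\gamma_t(y+B^Ta)=y+B^Ta'$, where $a,a'\in\CC$. We show that $s$ and $t$ have the same set of cluster variables. Then $G$ is a permutation matrix, which leaves at most $n!$ possibilities for $\gamma_t$.

Suppose that the two sets differ. Put $R=\min a_i$, and let $z$ be the $j$-th variable of $t$. If $z$ is the $i$-th variable of $s$, then
\[
h_j=a_i\geq R.
\]
Now let $z$ lie outside $s$. If $y\geq0$, then (F1) and Proposition \ref{prop:collar} give
\[
h^+_j\geq(G^Ta)_j+\varphi_j(B^Ta)=\log z(e^a)\geq8n\delta R,\qquad h^-_j\geq(G_-^Ta)_j\geq-2n\delta R.
\]
If $y\leq0$, the same inequalities hold with $h^+$ and $h^-$ exchanged. In both cases
\[
h_j\geq3nR.
\]

Let $w=(1,\dots,1)$ if $y=0$. Otherwise let $w$ be the one of the vectors $\pm D^{-1}y$ which lies in $\CC$. Put $\rho=\min w_i$, so that $\rho\leq w_i<2\rho$. At least one variable of $t$ lies outside $s$, and all $a_j<2R$. Therefore
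\[
w\cdot(h-a)\geq\rho\,(3nR-2R)-(n-1)\,2\rho R=n\rho R>0.
\]
The seed $t$ is also heavy, and at least one variable of $s$ lies outside $t$. So in the same way $w\cdot(h'-a')>0$. But $w\cdot(h+h'-a-a')=0$ by Proposition \ref{prop:recip}. This is a contradiction.
\end{proof}

\subsection{All leaves}

\begin{theorem}\label{thm:all}
Suppose that there is no nonzero nonnegative grading. Then for each $y\in\R^n$ and all sufficiently large $N$, the set
\[
\Omega_N=\{y+B^Ta\mid a\in\CC,\ \min_ia_i>N\}
\]
is wandering for the whole group $\Gamma$.
\end{theorem}

\begin{proof}
Add $n$ frozen variables. Give the $i$-th of them the value $e^{|y_i|}\geq1$. Its row in the extended exchange matrix is $e_i$ if $y_i\geq0$, and $-e_i$ otherwise. With $A_i=e^{a_i}$, the cluster Poisson coordinates are then $x=y+B^Ta$. For a cluster variable $z$, let $\ell(z)$ be the logarithm of its value.

\begin{lemma}\label{lem:ell}
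Let $a\in\CC$ and $R=\min a_i$. For every cluster variable $z$ and every exponent $m$ of its expansion without frozen variables, we have $R\,|m|_1\leq2\ell(z)$. In particular $\ell(z)\geq0$.
\end{lemma}

\begin{proof}
This is clear if $z$ is in $s$. Otherwise, by (F4), $\ell(z)$ can only decrease when the frozen variables are set to $1$. So $\ell(z)\geq m\cdot a$, and $\ell(z)\geq8n\delta R$ by (\ref{eq:collar}). The negative coordinates of $m$ have total absolute value at most $n\delta$. Hence $R\,|m|_1\leq m\cdot a+3n\delta R\leq2\ell(z)$.
\end{proof}

Suppose that the theorem fails. Then there is a sequence of distinct elements $\gamma_t\in\Gamma$, and of vectors $a,a'\in\CC$, such that
\[
\gamma_t(y+B^Ta)=y+B^Ta',\qquad R=\min a_i\to\infty,\qquad R'=\min a_i'\to\infty.
\]
Let $\ell\in\R^n$ be the vector of the numbers $\ell(z)$ for the variables $z$ of $t$. Define $\ell'$ in the same way from $(a',y)$, with the roles of $s$ and $t$ exchanged. After passing to a subsequence, and to inverses if necessary, we have $|\ell'|\leq|\ell|$.

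In the seed $t$ we have
\begin{equation}\label{eq:xt}
y+B^Ta'=x^t=B^T\ell+\sum_i|y_i|\,f_i,
\end{equation}
where the $f_i$ are the frozen rows in $t$. The row $f_i$ is the $i$-th row of $C$ or of $-C_-$. By (F2), its entries are bounded by a constant times those of $G'_-$ or $G'$. The columns of these two matrices are exponents of the variables of $s$, expanded in $t$. So Lemma \ref{lem:ell} gives
\[
R'\max(|G'|,|G'_-|)=O(|\ell'|)=O(|\ell|).
\]
Since $R'\to\infty$, we get $f_i=o(|\ell|)$. Since the elements $\gamma_t$ are distinct, so are the integer matrices $G'_-=G^{-1}$. Hence $|G'_-|\to\infty$, and $a'=o(|\ell|)$. Now (\ref{eq:xt}) gives $B^T\ell=o(|\ell|)$. So along a subsequence, $\ell/|\ell|$ tends to a nonzero grading $\tau$.

Fix a sequence of mutations, and apply it to each of the seeds $t$. All of them have the matrix $B$, and the frozen rows remain $o(|\ell|)$. Take logarithms in the exchange relations and divide by $|\ell|\to\infty$. By induction on the length of the sequence, the numbers $\ell(z)/|\ell|$ converge to the $\tau$-degrees of the variables obtained from $s$ by the same mutations. These limits are nonnegative by Lemma \ref{lem:ell}. So $\tau$ is a nonnegative grading, which is a contradiction.
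\end{proof}

\section{Volumes in finite mutation type}\label{sec:finite}

\subsection{Free seeds}

\begin{definition}
A seed is {\em free} if no nonzero grading gives all of its $n$ variables nonnegative degrees.
\end{definition}

By Gordan's theorem of the alternative, and since $\ker B^T=D\ker B$, the seed $s$ is free if and only if $B^Ta>0$ for some $a$.

\begin{proposition}\label{prop:free}
The orthant $\{x>0\}$ is wandering for $\Gamma$. If $s$ is free, the orthant meets $\LL_0$ in a nonempty open cone, and meets every leaf in a set of infinite measure.
\end{proposition}

\begin{proof}
By (F1), (\ref{eq:pair}) and Lemma \ref{lem:inv},
\[
\langle x^t,\varphi(x)\rangle=\langle C^Tx,\varphi(x)\rangle=-\langle x,\varphi'_-(-x^t)\rangle.
\]
Suppose that $x>0$ and $x^t>0$. The left side is nonnegative and the right side is nonpositive, so $\varphi(x)=0$. Thus all $F_j=1$, and all variables of $t$ are Laurent monomials in $s$. By the remark after Proposition \ref{prop:collar} they belong to $s$. So $G$ is a permutation matrix, which proves the first claim.

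If $s$ is free, the cone $\LL_0\cap\{x>0\}$ is nonempty. Every leaf then contains a point $x>0$, and hence a translate of this cone lying in the orthant.
\end{proof}

\subsection{Existence of free seeds}

\begin{theorem}\label{thm:finite}
If $B$ is mutation-finite and not of closed type, there is a free seed.
\end{theorem}

We use the classification \cite{FST12a, FST12b, FST12c}. A connected mutation-finite matrix has size $2$, or comes from a triangulated surface or orbifold as in Section \ref{sec:orb}, or has a diagram mutation equivalent to one of
\begin{gather*}
E_6,\ E_7,\ E_8,\ \widetilde E_6,\ \widetilde E_7,\ \widetilde E_8,\ F_4,\ \widetilde F_4,\ \widetilde G_2;\qquad X_6,\ X_7;\\
E_6^{(1,1)},\ E_7^{(1,1)},\ E_8^{(1,1)},\ F_4^{(*,*)},\ F_4^{(*,+)},\ G_2^{(*,+)},\ G_2^{(*,*)}.
\end{gather*}
We prove Theorem \ref{thm:finite} by going through these cases.

\subsubsection{Surfaces and orbifolds with boundary}

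\begin{lemma}\label{lem:zero}
If $B$ comes from a surface or orbifold ${\cal O}$ with $\partial{\cal O}\neq\emptyset$, then some nonconstant cluster monomial has degree zero in all gradings.
\end{lemma}

\begin{proof}
If ${\cal O}$ is a disc or an annulus without special points, it has an acyclic seed. The exchange polynomial at a sink is the sum of $1$ and a nonconstant monomial. This monomial has degree zero.

Otherwise take a boundary segment with endpoints $p,q$, possibly equal. Push it across a special point, if there is one. If there is none, route it over a handle or around another boundary component. We get an arc $e$ from $p$ to $q$ which is neither contractible nor isotopic to a boundary segment. The only exceptions would be a monogon or a digon with one special point, and these are excluded since $n\geq2$ and $B$ is connected.

Include $e$ in a standard triangulation. Lemma \ref{lem:corners}, applied to the boundary segment, gives $\theta_p+\theta_q=0$. So $\deg\lambda_e=0$.
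\end{proof}

\begin{proposition}
Every such $B$ has a free seed.
\end{proposition}

\begin{proof}
We use induction on $n$. Take a seed containing the monomial of Lemma \ref{lem:zero}, and let $S$ be the set of indices of its factors. We mutate only outside $S$. So every grading $\tau$ which is nonnegative on the current seed vanishes on $S$. It therefore restricts to a grading of each connected component of the complement of $S$.

Deleting vertices corresponds to cutting ${\cal O}$ along arcs \cite{FoST08, FST12c}. So each component with at least two vertices comes from a surface or orbifold with boundary. By induction we can mutate each of them to a free seed. After that $\tau$ is supported on the set $J$ of one-vertex components. This remains true after any mutations at $J$.

Let $K\subset\R^J$ be the space of gradings supported on $J$. It contains no coordinate vector, since $B$ has no zero row. So there is a linear form $\sum_{j\in J}\kappa_j\tau_j$ which vanishes on $K$ and has all $\kappa_j\neq0$. The neighbors of $j\in J$ lie in $S$, so the mutation at $j$ acts on $K$ by changing the sign of $\tau_j$. Mutate at all $j$ with $\kappa_j<0$. Then all coefficients of the form become positive, and $\tau\geq0$ implies $\tau=0$.
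\end{proof}

\subsubsection{The remaining types}

The matrix $D^{1/2}BD^{-1/2}$ is skew-symmetric, and its entries are the signed square roots of the weights of the diagram. A seed is free if and only if this matrix has no kernel vector $\kappa\geq0$ other than $0$. Such a vector vanishes at all neighbors of a sink or a source.

\paragraph{1. Trees.} This covers size $2$ and the first nine diagrams. By mutations at sinks and sources we can make every vertex a sink or a source. Then $\kappa=0$.

\paragraph{2. The quiver $X_6$.} It consists of two triangles $w\to u_i\Rightarrow v_i\to w$ and a vertex $w'$ attached to $w$. The equation at $w'$ gives $\kappa_w=0$. The equations at $u_i,v_i$ then give $\kappa_{v_i}=\kappa_{u_i}=0$. Finally the equation at $w$ gives $\kappa_{w'}=0$.

\paragraph{3. Doubly extended types.} Each of them has a diagram of the following shape, see \cite{FST12b, GK21}. There is an arrow $u\to v$ of weight $4$, and there are several arms. The $i$-th arm is a path with $k_i$ vertices and edges of weight $1$. Its first vertex $w_i$ lies on arrows $v\to w_i\to u$, both of weight $r_i$.
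\[
\begin{array}{c|ccccccc}
&E_6^{(1,1)}&E_7^{(1,1)}&E_8^{(1,1)}&F_4^{(*,*)}&F_4^{(*,+)}&G_2^{(*,+)}&G_2^{(*,*)}\\\hline
(k_i)&(2,2,2)&(1,3,3)&(1,2,5)&(2,2)&(1,3)&(2)&(1,1)\\
(r_i)&(1,1,1)&(1,1,1)&(1,1,1)&(1,2)&(1,2)&(3)&(1,3)
\end{array}
\]
The last column is of closed type, so consider the others. Mutating at sinks and sources in the arms, we arrange that each vertex of an arm other than $w_i$ is a sink or a source. If $k_1=1$, we also mutate at $w_1$. Since $r_1=1$ in that case, this leaves arrows $u\to v$ and $u\to w_1\to v$, all of weight $1$.

We have $\kappa_u=\kappa_v$. If $k_1=1$, this is the equation at $w_1$. Otherwise it follows from the equations at $u$ and $v$, which read
\[
2\kappa_v=\sum_i\sqrt{r_i}\,\kappa_{w_i}=2\kappa_u.
\]

Consider an arm with $k_i\geq2$. The equation at $w_i$ now shows that $\kappa$ vanishes at its second vertex. Each of its other vertices is a neighbor of a sink or a source. So $\kappa$ vanishes on the whole arm.

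The equation at $u$ becomes $\kappa_v+\kappa_{w_1}=0$ if $k_1=1$, and $2\kappa_v=0$ otherwise. In both cases $\kappa=0$. Theorem \ref{thm:finite} is proved. \qed

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:leaves}]
If $B$ is mutation-finite, all claims follow from Theorem \ref{thm:finite}, Proposition \ref{prop:free} and Lemma \ref{lem:wander}.

Let $B$ be mutation-infinite. Choose a heavy seed by Lemma \ref{lem:heavy}. The set $B^T\CC$ is a nonempty open cone in $\LL_0$, and $\dim\LL_0>0$. So each translate of it has infinite measure. Theorem \ref{thm:wild} with $y=0$ gives i).

The image of $D\CC$ in $\R^n/\im B^T$ is a nonempty open cone. So Theorem \ref{thm:wild} and Lemma \ref{lem:wander} give ii). If $\dim\ker B\leq1$, this cone, its opposite and the origin cover all values of $c$. This gives iii) in case (a). Case (c) follows from Theorem \ref{thm:all} and Lemma \ref{lem:wander}, since $\Omega_N$ contains a translate of $B^T\CC$.
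\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In closed type the volume is finite by Proposition \ref{prop:orb}, Section \ref{sec:X7} and Proposition \ref{prop:G2}. Otherwise it is infinite by Theorem \ref{thm:leaves} ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:trop}]
A change of seed conjugates the tropical action by a homogeneous bi-Lipschitz map. So we may use the seed and the cone $\Omega$ of Theorem \ref{thm:leaves} i). If $x$ and $\gamma^{\rm tr}(x)$ lie in $\Omega$, then so do $\lambda x$ and $\gamma(\lambda x)$ for large $\lambda$. So $\Omega$ is wandering for the tropical action, and this action is not ergodic.

The sets $\gamma^{\rm tr}\Omega$ cover each point at most $N$ times, for some $N$. Let $U$ be the unit ball. The map $\gamma^{\rm tr}$ sends $\Omega\cap\|\gamma\|^{-1}U$ into $U$ and preserves measure. Hence
\[
{\rm vol}(\Omega\cap U)\sum_{\gamma\in\Gamma_0}\|\gamma\|^{-r}\leq N\,{\rm vol}(U).
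\]
Finally, $L^{-r}\#\{\gamma\mid\|\gamma\|\leq L\}\to0$ by dominated convergence.
\end{proof}

\end{document}
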